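\documentclass[aps,10pt,prd,letterpaper,amsmath,amssymb,floatfix,nofootinbib]{revtex4}

\begin{document}

\title{Cancellation-Independent EDM Bounds on CP Violation\\ in Flavor Conserving Two Higgs Doublet Models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Electric dipole moment (EDM) limits on flavor conserving Two Higgs Doublet Models (2HDMs) can be evaded by cancellations in the two-loop electron EDM. Recent scans find that CP-odd couplings of the 125 GeV boson of order one half survive in this way. We bound these couplings with the electron-nucleon interaction $C_S$, which ThO and HfF$^+$ together limit whatever the electron EDM may be. We obtain the tree-level $C_S$ in closed form for any mass ordering and any size of the CP-violating mixing. In the type-II and flipped models it vanishes only if the scalar sector conserves CP, provided the neutral masses differ by at most a factor of 13. In the type-II and lepton-specific models, present data limit the CP-odd $\tau$ coupling, multiplied by a CP-even coupling close to one, to $0.13$--$0.14$ when the new neutral scalars are heavier than 300 GeV and the CP-even couplings have their Standard Model signs. The bounds involve no charged Higgs parameter and no CP-odd hadronic matrix element. We determine exactly where they fail.
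\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Whether the 125 GeV boson has a CP-odd component is among the basic open questions about electroweak symmetry breaking. The two-Higgs doublet model (2HDM) with a softly broken $Z_2$ symmetry is the simplest setting in which to ask it. The model has no tree-level flavor changing neutral currents~\cite{GW}, and its scalar potential contains one new source of CP violation (CPV).

Inoue, Ramsey-Musolf and Zhang~\cite{IRZ} showed that electric dipole moments (EDMs) constrain this source far more strongly than Higgs event rates, with one important exception. The two-loop contributions to the electron EDM $d_e$~\cite{BZ} can cancel. In the type-II model this happens near $\tan\beta\approx1$, as noticed in Ref.~\cite{ShuZhang}, and near $\tan\beta\approx10$--$20$. Ref.~\cite{IRZ} closed these regions at benchmark masses with the neutron and $^{199}$Hg limits, and stressed that the relevant hadronic and nuclear matrix elements are known only to about an order of magnitude.

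The two-loop calculation has since been completed~\cite{AGHP}, and the ThO~\cite{ACME} and HfF$^+$~\cite{JILA} limits have improved greatly. The cancellations have persisted. Following Ref.~\cite{revisited}, Biek\"otter {\it et al.}~\cite{Biek} found that the CP-odd $\tau$ coupling can reach 87\% of the CP-even one in the lepton-specific model. Boto {\it et al.}~\cite{Boto} found large CP-odd couplings in the type-II and flipped models when the 125 GeV state is the second lightest. They concluded that such couplings would survive a limit of $10^{-33}\,e\,$cm, so that the operative constraints come from the LHC. For the $\tau$ this means $|\tilde c_\tau/c_\tau|<\tan34^\circ$, or $|\tilde c_\tau|\lesssim0.56$. Both analyses impose the molecular data as a limit on $d_e$ alone.

The molecules also respond to a CP-odd electron-nucleon coupling $C_S$. It has long been known that Higgs exchange generates this coupling~\cite{Barr,LP}, and that two systems can separate it from $d_e$~\cite{global}. Jung and Pich~\cite{JP} used limits on $C_S$ to constrain Yukawa phases in the aligned 2HDM. In the $Z_2$ model, Ref.~\cite{IRZ} kept its $u$- and $d$-quark part and found it negligible. Refs.~\cite{CLST,CJMM} included it in the ThO signal, where it can be cancelled against $d_e$. General matching conditions are given in Ref.~\cite{had}.

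Here we treat $C_S$ as a constraint in its own right. This is useful only if $C_S$ cannot itself be tuned away among the three neutral scalars, and settling that question is our main task. Our results are the following.
\begin{itemize}
\item In the type-II and flipped models, $C_S$ is ${\rm Im}\lambda_5$ times a function of fixed sign whenever the neutral masses differ by at most a factor of 13. Two paramagnetic systems therefore leave no blind spot. The reason is that up-type and down-type quarks contribute almost equally to the Higgs-nucleon coupling.
\item In all four Yukawa types, $C_S$ is fixed up to a two-fold ambiguity by $\tan\beta$, the couplings of the 125 GeV boson and the other two neutral masses. This gives the bound (\ref{main}), which holds for every mass ordering.
\item In the type-II model with Standard Model coupling signs and a third neutral scalar above 500 GeV, $|\tilde c_\tau|\gtrsim0.5$ requires a second scalar between 113 and 142 GeV (or below 20 GeV). The wrong-sign region with a 50 GeV scalar found in Ref.~\cite{Boto} is excluded.
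\item In the lepton-specific model, $|c_t\tilde c_\tau|\geq0.5$ requires a new neutral scalar below 213 GeV. A mild condition on the couplings lowers this to 154 GeV.
\item At the benchmark of Ref.~\cite{IRZ}, $|\sin\alpha_b|<0.12$ at $\tan\beta=1$ and $|\sin\alpha_b|<1.7\times10^{-3}$ at $\tan\beta=15$. The neutron and $^{199}$Hg are not needed.
\end{itemize}

Section~\ref{sec:model} sets up the model and derives the mass matrix relations we use. Section~\ref{sec:obs} defines $C_S$ and collects the inputs. Section~\ref{sec:results} derives the bounds, applies them and discusses their uncertainties. Section~\ref{sec:summary} summarizes. Two algebraic steps and the details of the numerical examples are in the Appendices.

\section{2HDM Framework}
\label{sec:model}

\subsection{Scalar potential and spectrum}

We use the conventions of Ref.~\cite{IRZ}, with
\begin{eqnarray}
V&=&\frac{\lambda_1}{2}(\phi_1^\dagger\phi_1)^2+\frac{\lambda_2}{2}(\phi_2^\dagger\phi_2)^2
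+\lambda_3(\phi_1^\dagger\phi_1)(\phi_2^\dagger\phi_2)+\lambda_4|\phi_1^\dagger\phi_2|^2
+\frac12\left[\lambda_5(\phi_1^\dagger\phi_2)^2+{\rm h.c.}\right]\nonumber\\
&&-\frac12\left\{m_{11}^2\phi_1^\dagger\phi_1+m_{22}^2\phi_2^\dagger\phi_2+\left[m_{12}^2\phi_1^\dagger\phi_2+{\rm h.c.}\right]\right\}.
\end{eqnarray}
The vacuum expectation values $vc_\beta$ and $vs_\beta$ are chosen real, with $v=246$ GeV. Minimization gives ${\rm Im}\,m_{12}^2=v^2s_\beta c_\beta\,{\rm Im}\lambda_5$. The scalar sector thus conserves CP if ${\rm Im}\lambda_5=0$.

Let $H_{1,2}^0$ be the CP-even neutral fields and $A^0$ the physical CP-odd field. In the basis $(H_1^0,H_2^0,A^0)$ the mass matrix is
\begin{equation}
{\cal M}^2=v^2\begin{pmatrix}
\lambda_1c_\beta^2+\nu s_\beta^2&(\lambda_{345}-\nu)s_\beta c_\beta&-\frac12{\rm Im}\lambda_5\,s_\beta\\
(\lambda_{345}-\nu)s_\beta c_\beta&\lambda_2s_\beta^2+\nu c_\beta^2&-\frac12{\rm Im}\lambda_5\,c_\beta\\
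-\frac12{\rm Im}\lambda_5\,s_\beta&-\frac12{\rm Im}\lambda_5\,c_\beta&\nu-{\rm Re}\lambda_5
\end{pmatrix},
\label{MM}
\end{equation}
where $\lambda_{345}=\lambda_3+\lambda_4+{\rm Re}\lambda_5$ and $\nu={\rm Re}\,m_{12}^2/(2v^2s_\beta c_\beta)$. The rows of an orthogonal matrix $R$ are the mass eigenstates $h_i$, and $R_{13}=\sin\alpha_b$. Throughout, $h_1$ is the observed boson, with $m_1=125.1$ GeV. The other masses satisfy $0<m_2\leq m_3$, and either may lie below $m_1$.

Only one combination of the CP-even fields mixes directly with $A^0$. In terms of
\begin{equation}
X=c_\beta H_1^0-s_\beta H_2^0,\qquad Y=s_\beta H_1^0+c_\beta H_2^0,
\end{equation}
the mass matrix in the basis $(X,Y,A^0)$ is tridiagonal,
\begin{equation}
M=\begin{pmatrix}M_{XX}&M_{XY}&0\\M_{XY}&M_{YY}&-L\\0&-L&M_{AA}\end{pmatrix},\qquad L\equiv\tfrac12v^2\,{\rm Im}\lambda_5 .
\label{tri}
\end{equation}
The vanishing corner entry is the known relation between masses and mixing angles in this model~\cite{KO}.

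\subsection{Interactions}

The neutral Yukawa interactions are
\begin{equation}
{\cal L}=-\frac{m_f}{v}\,h_i\left(c_{f,i}\,\bar ff+\tilde c_{f,i}\,\bar fi\gamma_5f\right).
\end{equation}
A fermion coupled to $\phi_1$ has $c_{f,i}=R_{i1}/c_\beta$, and one coupled to $\phi_2$ has $c_{f,i}=R_{i2}/s_\beta$. Up-type quarks always couple to $\phi_2$, with $\tilde c_{t,i}=-R_{i3}\cot\beta$. For charged leptons $\tilde c_{e,i}=\tilde c_{\tau,i}=\zeta R_{i3}$. The four types are
\begin{equation}
\begin{array}{c|cccc}
\hline
&\text{type I}&\text{type II}&\text{lepton-specific}&\text{flipped}\\\hline
\text{down-type quarks}&\phi_2&\phi_1&\phi_2&\phi_1\\
\text{charged leptons}&\phi_2&\phi_1&\phi_1&\phi_2\\
\zeta&\cot\beta&-\tan\beta&-\tan\beta&\cot\beta\\\hline
\end{array}
\end{equation}
Couplings without the index $i$ refer to $h_1$, and we write $\kappa_f=c_f+i\tilde c_f$. The sign of $h_1$ is chosen so that $c_t>0$.

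\subsection{Phenomenological parameters}

Let $u=(x,y,z)$ be the unit vector describing $h_1$ in the basis $(X,Y,A^0)$, so that $z=\sin\alpha_b$. In the type-II and lepton-specific models,
\begin{equation}
y-iz=s_\beta c_\beta\,(\kappa_t+\kappa_\tau).
\label{yz}
\end{equation}
Define $K=M-m_1^2$ and $\Delta_j=m_j^2-m_1^2$ for $j=2,3$. Then
\begin{equation}
(K-\Delta_2)(K-\Delta_3)=\Delta_2\Delta_3\,uu^T,
\end{equation}
as one sees by acting on the three eigenvectors. Using ${\rm tr}K=\Delta_2+\Delta_3$, the $XA$, $YA$ and $AA$ entries of this identity are
\begin{eqnarray}
&&-LM_{XY}=\Delta_2\Delta_3\,xz,\qquad LK_{XX}=\Delta_2\Delta_3\,yz,\label{off}\\
&&K_{AA}^2+L^2-(\Delta_2+\Delta_3)K_{AA}+\Delta_2\Delta_3(1-z^2)=0.\label{AA}
\end{eqnarray}
The last row of $Ku=0$ reads
\begin{equation}
zK_{AA}=yL.
\label{row}
\end{equation}
Multiplying Eq.~(\ref{AA}) by $z^2$ and using $y^2+z^2=1-x^2$ gives
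\begin{equation}
(1-x^2)L^2-(\Delta_2+\Delta_3)\,yz\,L+\Delta_2\Delta_3\,z^2(1-z^2)=0.
\label{quad}
\end{equation}
For $z\neq0$, set $\ell=(1-x^2)L/z$. Since $(1-x^2)(1-z^2)=y^2+x^2z^2$, Eq.~(\ref{quad}) is equivalent to
\begin{equation}
(\ell-y\Delta_2)(\ell-y\Delta_3)=-x^2z^2\Delta_2\Delta_3 .
\label{ell}
\end{equation}
The roots are real if and only if
\begin{equation}
y^2(\Delta_3-\Delta_2)^2\geq4x^2z^2\Delta_2\Delta_3 .
\label{real}
\end{equation}
For $\alpha=\beta-\pi/2$ these roots correspond to the two solutions $\alpha_c^\pm$ of Ref.~\cite{IRZ}, and Eq.~(\ref{real}) reproduces the theoretically accessible region found there.

\section{Observables}
\label{sec:obs}

\subsection{The electron-nucleon coupling}

We normalize the interaction as
\begin{equation}
{\cal L}_{eN}=-\frac{G_F}{\sqrt2}\,C_S\,(\bar ei\gamma_5e)(\bar NN).
\end{equation}
Let $f_q=\langle N|m_q\bar qq|N\rangle/m_N$ and $f_N=\sum_qf_q$, summed over all six flavors. The heavy quarks contribute through the gluon field~\cite{SVZ}. Let $w_1$ and $w_2=1-w_1$ be the fractions of $f_N$ due to quarks coupled to $\phi_1$ and $\phi_2$. The coupling of $h_i$ to the nucleon, relative to its Standard Model value, is
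\begin{equation}
c_{N,i}=w_1\frac{R_{i1}}{c_\beta}+w_2\frac{R_{i2}}{s_\beta}.
\end{equation}
The nucleon therefore couples to the field $\epsilon X+\sigma Y$, where
\begin{equation}
\epsilon=w_1-w_2,\qquad\sigma=w_1\tan\beta+w_2\cot\beta\geq\sqrt{1-\epsilon^2}.
\label{es}
\end{equation}
In particular, $c_N=\epsilon x+\sigma y$. Tree-level exchange of the three scalars gives
\begin{equation}
C_S=-C_0\,T,\qquad C_0=\frac{2m_ef_Nm_N}{m_1^2},\qquad T=m_1^2\sum_{i=1}^3\frac{\tilde c_{e,i}\,c_{N,i}}{m_i^2}.
\label{CS}
\end{equation}

\subsection{Hadronic input}

Ref.~\cite{HKMS} finds $f_N=0.308(18)$, including two-nucleon currents. Hence $C_0=1.9\times10^{-8}$, about six times the $u$- and $d$-quark contribution alone.

In the type-I and lepton-specific models $w_1=0$, so $\epsilon=-1$ and $\sigma=\cot\beta$. In the type-II and flipped models,
\begin{equation}
\epsilon=\frac{(f_d-f_u)+f_s+f_b-f_c-f_t}{f_N}.
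\end{equation}
From Ref.~\cite{HKMS} we take $f_u+f_d=0.052(12)$, $f_s=0.043(20)$ and $(f_c,f_b,f_t)\approx(0.073,0.070,0.068)$. With $m_u/m_d=0.46$, the isospin average of $f_d-f_u$ is $0.019$. This gives
\begin{equation}
\epsilon=-0.03(7),
\end{equation}
where the error is dominated by $f_s$. We allow $|\epsilon|\leq0.15$, which covers the 90\% interval.

\subsection{Paramagnetic constraints}

Each molecule measures a combination $d_e+kC_S$, with $k\approx1.5\times10^{-20}\,e\,$cm for ThO and $k\approx0.9\times10^{-20}\,e\,$cm for HfF$^+$. In HfF$^+$, $T=1$ mimics an electron EDM about forty times the experimental limit. The coupling $C_S$ is therefore not negligible wherever $d_e$ has been tuned below that limit at large $\tilde c_e$.

Because the two values of $k$ differ, $d_e$ cannot cancel $C_S$ in both molecules. The joint fit of Ref.~\cite{JILA}, with $d_e$ left free, gives $|C_S|<1.9\times10^{-9}$ at 90\% confidence. Equivalently,
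\begin{equation}
|T|<\eta,\qquad\eta=0.10 .
\label{eta}
\end{equation}
This is the only EDM measurement we use.

\section{Results}
\label{sec:results}

\subsection{Absence of Blind Spots in the Type-II and Flipped Models}

The sum in Eq.~(\ref{CS}) is a matrix element of the zero-momentum propagator,
\begin{equation}
T=\zeta m_1^2\left[\epsilon\,(M^{-1})_{XA}+\sigma\,(M^{-1})_{YA}\right].
\end{equation}
From Eq.~(\ref{tri}), the two cofactors are $-LM_{XY}$ and $LM_{XX}$, and $\det M=m_1^2m_2^2m_3^2$. Hence, in all four types,
\begin{equation}
T=\zeta\,\frac{v^2\,{\rm Im}\lambda_5}{2m_2^2m_3^2}\left(\sigma M_{XX}-\epsilon M_{XY}\right).
\label{fact}
\end{equation}
If $\epsilon=0$, the last factor is proportional to a diagonal entry of a positive matrix and cannot vanish. The nucleon then couples to precisely the field $Y$ with which $A^0$ mixes.

This conclusion survives for small $\epsilon$. Let $m_-$ and $m_+$ be the smallest and largest of the three neutral masses. Appendix~\ref{app:alg} shows that
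\begin{equation}
|M_{XY}|\leq\omega M_{XX},\qquad\omega=\frac12\left(\frac{m_+}{m_-}-\frac{m_-}{m_+}\right).
\label{wiel}
\end{equation}
Since $M_{XX}\geq m_-^2$, it follows that whenever $\sigma>|\epsilon|\omega$,
\begin{equation}
|T|\geq|\zeta|\,(\sigma-|\epsilon|\omega)\,\frac{v^2m_-^2}{2m_2^2m_3^2}\,|{\rm Im}\lambda_5| .
\label{noblind}
\end{equation}
For $|\epsilon|\leq0.15$, Eq.~(\ref{es}) gives $\sigma/|\epsilon|>6.5$, while $m_+/m_-\leq13$ gives $\omega<6.5$.

{\it In the type-II and flipped models with $m_+/m_-\leq13$, the tree-level $C_S$ therefore vanishes only if the scalar sector conserves CP.} No assumption has been made about $\tan\beta$, the mass ordering or the signs of the couplings. At fixed masses and $\tan\beta$, an improved limit on $C_S$ always improves the limit on ${\rm Im}\lambda_5$.

\subsection{Bound on the CP-Odd Coupling}

We now express $T$ through the properties of $h_1$. Substituting $M_{XX}=m_1^2+K_{XX}$ and Eq.~(\ref{off}) into Eq.~(\ref{fact}) gives
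\begin{equation}
T=\frac{\zeta}{m_2^2m_3^2}\left(c_N\,z\,\Delta_2\Delta_3+\sigma m_1^2L\right).
\label{two}
\end{equation}
Take $z\neq0$ and write $T=\tilde c_\tau F$. Exchange of $h_1$ alone would give $F=c_N$. Define
\begin{equation}
\rho=\frac{\sigma y}{1-x^2},\qquad\gamma=\frac{\sigma xz}{1-x^2},
\end{equation}
and, for $j=2,3$,
\begin{equation}
r_j=\frac{m_1^2}{m_j^2},\qquad D_j=1-r_j,\qquad B_j=c_ND_j+\rho\,r_j .
\end{equation}
Eq.~(\ref{two}) then gives
\begin{equation}
F-D_2B_3=\frac{\sigma m_1^2\,(\ell-y\Delta_2)}{(1-x^2)\,m_2^2m_3^2},
\end{equation}
together with the same relation for $2\leftrightarrow3$. Multiplying the two and using Eq.~(\ref{ell}), we obtain
\begin{equation}
(F-D_2B_3)(F-D_3B_2)=-\gamma^2\,r_2r_3\,D_2D_3 .
\label{master}
\end{equation}
This equation is exact at tree level. For $D_2D_3\neq0$ and $z^2<1$, each real root is realized by a mass matrix of the form (\ref{MM}), as shown in Appendix~\ref{app:alg}. Given $\tan\beta$, $u$, $m_2$ and $m_3$, the existence of a real root with $|\tilde c_\tau F|<\eta$ is thus necessary and sufficient for compatibility with Eq.~(\ref{eta}).

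Suppose now that $B_2B_3>0$. There are two cases.
\begin{itemize}
\item If $h_1$ is the lightest or the heaviest state, then $D_2D_3>0$. The numbers $D_2B_3$ and $D_3B_2$ have the same sign. The right side of Eq.~(\ref{master}) is non-positive, so $F$ lies between them.
\item If $h_1$ is the middle state, then $D_2D_3<0$. The two numbers have opposite signs. The right side is non-negative, so $F$ lies outside the open interval between them, which contains zero.
\end{itemize}
In both cases $|F|\geq\min(|D_2B_3|,|D_3B_2|)$. For every mass ordering we therefore have
\begin{equation}
\boxed{\;|\tilde c_\tau|\leq\frac{\eta}{\min\left(|D_2B_3|,\,|D_3B_2|\right)}\qquad\text{if }B_2B_3>0\;}
\label{main}
\end{equation}
The lower bound on $|F|$ is attained as $\gamma\to0$.

For $c_N\neq0$ the hypothesis has a simple meaning. We can write
\begin{equation}
B_j=c_N\left(1-\frac{m_0^2}{m_j^2}\right),\qquad m_0^2\equiv m_1^2\left(1-\frac{\rho}{c_N}\right),
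\label{m0}
\end{equation}
where $m_0^2$ may be negative. Eq.~(\ref{main}) applies unless $m_0^2$ lies between $m_2^2$ and $m_3^2$.

Setting $F=0$ in Eq.~(\ref{master}) lists all the places where a root vanishes:
\begin{equation}
m_2=m_1,\qquad m_3=m_1,\qquad\text{or}\qquad B_2B_3=-\gamma^2r_2r_3 .
\label{zeros}
\end{equation}
The first two are not blind spots for CPV. There the vanishing root has $L=0$, and a nonzero $z$ merely reflects a choice of basis among degenerate states.

A bound on the potential itself remains valid as this degeneracy is approached. Let $h_1$ be the lightest state and $c_Ny\geq0$. Eq.~(\ref{row}) and $0<K_{AA}\leq\Delta_3$ show that the two terms in Eq.~(\ref{two}) have the same sign, and that
\begin{equation}
|{\rm Im}\lambda_5|\leq\frac{2\eta\,m_2^2m_3^2}{v^2|\zeta|\left(\sigma m_1^2+c_Ny\,\Delta_2\right)} .
\end{equation}

\subsection{Type-II Constraints}

For $c_N>|\epsilon|$ we have $\sigma y=c_N-\epsilon x\geq c_N-|\epsilon|>0$. Therefore
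\begin{equation}
c_N-\rho=\epsilon x-\frac{\sigma y\,x^2}{1-x^2}\leq|\epsilon||x|-(c_N-|\epsilon|)x^2\leq\frac{\epsilon^2}{4(c_N-|\epsilon|)} .
\end{equation}
Since $c_N\approx(c_t+c_b)/2$, couplings near their Standard Model values have $c_N\geq0.8$. In that case
\begin{equation}
m_0^2\leq0.011\,m_1^2\approx(13\ {\rm GeV})^2,\qquad B_j\geq c_N(1-0.011\,r_j).
\end{equation}
The resulting limits, valid for every $\tan\beta$, are in the first row of Table~\ref{tab:main}. They strengthen at large $\tan\beta$, where $-m_0^2$ grows as $\tan^2\beta$.

\begin{table}[t]
\begin{tabular}{l|ccccccc}
\hline
$m_2$ (GeV)&60&100&110&150&200&300&500\\\hline
Type II, $c_N\geq0.8$&0.12&0.18&0.35&0.34&0.17&0.13&0.11\\
Lepton-specific, condition (\ref{cond})&--&--&--&0.57&0.22&0.14&0.12\\
Lepton-specific, any couplings&--&--&--&--&0.60&0.26&0.15\\\hline
\end{tabular}
\caption{Upper limits on $|c_N\tilde c_\tau|$ for $\eta=0.10$, rounded up. Entries with $m_2<m_1$ assume $m_3\geq500$ GeV; the others hold for any $m_3\geq m_2$. The direct LHC limit corresponds to $|\tilde c_\tau|\lesssim0.56$.}
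\label{tab:main}
\end{table}

Ref.~\cite{Boto} considers $m_2<m_1$, with $m_3$ close to a charged Higgs mass above 580 GeV. Take $m_3\geq500$ GeV, $m_2\geq20$ GeV and $|c_N\tilde c_\tau|\geq0.45$, which corresponds to $|\tilde c_\tau|\gtrsim0.5$. Then $|D_3B_2|>0.5\,c_N$, so Eq.~(\ref{main}) can be satisfied only if $|D_2|<0.223$. That is,
\begin{equation}
113\ {\rm GeV}<m_2<142\ {\rm GeV}.
\end{equation}
This window shrinks in proportion to $\eta$. A null result at $10^{-33}\,e\,$cm in two molecules with different $k$ would leave no room for such couplings at the mass splittings of at least 2.5 GeV scanned in Ref.~\cite{Boto}.

The same work finds an isolated wrong-sign region near $c_b=-0.75$, $|\tilde c_b|=0.4$ and $m_2=50$ GeV. Here $c_N$ is small, but $\rho$ is large. Appendix~\ref{app:num} shows that these values give $|T|>0.3$, three times the limit.

Finally, consider the benchmark of Ref.~\cite{IRZ}: $\alpha=\beta-\pi/2$, $m_2=400$ GeV and $m_3=450$ GeV. For $|\alpha_b|<\pi/4$ and any $|\epsilon|\leq0.15$, Appendix~\ref{app:num} gives
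\begin{equation}
\begin{array}{c|cccccc}
\hline
\tan\beta&1&2&5&10&15&20\\\hline
|\sin\alpha_b|<&0.12&0.054&0.017&4.4\times10^{-3}&1.7\times10^{-3}&7.5\times10^{-4}\\\hline
\end{array}
\label{bench}
\end{equation}
These limits hold inside both cancellation regions. At $\tan\beta=1$ the limit is comparable to the one Ref.~\cite{IRZ} obtained with central values of the CP-odd matrix elements, but it does not depend on them.

In the flipped model the quark couplings are the same and $|\zeta|$ is smaller by $\tan^2\beta$. The type-II limits then apply to $\tilde c_b$ with $\eta$ replaced by $\eta\tan^2\beta$, and are much weaker at present.

\subsection{Lepton-Specific Constraints}

In this model $c_N=c_t$. Eqs.~(\ref{yz}) and (\ref{m0}) give
\begin{equation}
\frac{m_0^2}{m_1^2}=1-\frac{1}{R_{12}^2}\,{\rm Re}\,\frac{1}{1+\xi},\qquad\xi=\frac{\kappa_\tau+i\tilde c_t}{c_t}.
\end{equation}
Because $\tilde c_t=\tilde c_\tau\cot^2\beta$, the modulus $|\xi|$ is close to the measured ratio $|\kappa_\tau/\kappa_t|$ except at low $\tan\beta$. Suppose that
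\begin{equation}
|\xi|\leq1,\qquad\text{or}\qquad c_\tau\geq0\ \text{ and }\ |\xi|\leq1.2 .
\label{cond}
\end{equation}
If $|\xi|\leq1$, then ${\rm Re}(1+\xi)^{-1}\geq1/2$. If $|\xi|\geq1$ and ${\rm Re}\,\xi\geq0$, then ${\rm Re}(1+\xi)^{-1}\geq(1+|\xi|^2)^{-1}$. Since $R_{12}^2\leq1$, condition (\ref{cond}) implies $m_0^2\leq0.6\,m_1^2$. When $h_1$ is the lightest state, Eq.~(\ref{main}) therefore gives
\begin{equation}
|c_t\tilde c_\tau|\leq\frac{\eta}{(1-r_2)(1-0.6\,r_2)} .
\label{LS1}
\end{equation}

A weaker bound needs no condition on the couplings. From $|y|/(y^2+z^2)\leq1/(2|z|)$ we have $|\rho|\leq1/(2|\tilde c_\tau|)$. With $P=|c_t\tilde c_\tau|$ and $m_2>m_1$, it follows that
\begin{equation}
\frac{B_j}{c_t}\geq1-r_2-\frac{r_2}{2P},\qquad j=2,3.
\end{equation}
If the right side is not positive, then $P\leq r_2/[2(1-r_2)]$. If it is positive, Eq.~(\ref{main}) applies. In either case,
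\begin{equation}
|c_t\tilde c_\tau|\leq\frac{\eta}{(1-r_2)^2}+\frac{r_2}{2(1-r_2)} .
\label{LS2}
\end{equation}
Both limits are shown in Table~\ref{tab:main}. A value $|c_t\tilde c_\tau|\geq0.5$ requires $m_2<154$ GeV under condition (\ref{cond}), and $m_2<213$ GeV in general.

Unlike the type-II model, this model has a true blind spot for ordinary spectra. For $\tan\beta\gg1$, $c_t=1$ and $\kappa_\tau=e^{i\varphi}$, we find $\rho=1/2$ and $|\gamma|=\frac12|\tan(\varphi/2)|$. The last condition in Eq.~(\ref{zeros}) becomes
\begin{equation}
(2m_2^2-m_1^2)(2m_3^2-m_1^2)=-m_1^4\tan^2\frac{\varphi}{2}.
\end{equation}
For every $\varphi$, this requires a scalar no heavier than $m_1/\sqrt2\approx88$ GeV.

\subsection{Uncertainties and Future Sensitivity}

The relations above are exact for the tree-level $C_S$. The numerical limits inherit the 6\% error on $f_N$ and any error in the molecular coefficients, both of which only rescale $\eta$. We have taken the joint fit of Ref.~\cite{JILA} as published. Three kinds of correction are omitted, and our remarks on them are estimates.
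\begin{itemize}
\item Electroweak and scalar loops correct Eq.~(\ref{CS}) at the same order as they correct the tree-level relation between masses and couplings. They matter near the zeros (\ref{zeros}), which they can displace, and when quartic couplings approach their perturbative limits.
\item Hadronic CPV contributes to $C_S$ through two-photon exchange. Ref.~\cite{FPRS} finds that the ThO limit is saturated by a quark chromo-EDM of $2\times10^{-24}$ cm. This is far above the values allowed by the neutron and $^{199}$Hg.
\item Lepton loops couple $\phi_1$ to the nuclear Coulomb energy of about 4 MeV per nucleon. In the lepton-specific model each heavy lepton adds about $(2\alpha/3\pi)(4\ {\rm MeV})/(f_Nm_N)\approx2\times10^{-5}$ to $w_1$. This changes $\sigma$ by a few percent at $\tan\beta=30$.
\end{itemize}

The present error on $C_S$ is dominated by ThO. A much more precise ThO result would leave the HfF$^+$ error, $2.1\times10^{-30}\,e\,$cm, divided by the difference of the two values of $k$. For central values near zero this corresponds to $\eta\approx0.03$. Further gains require progress in two systems with different $k$.

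\section{Summary}
\label{sec:summary}

Cancellations in the two-loop electron EDM have been the main obstacle to a firm limit on CPV in flavor conserving 2HDMs. We have shown that the tree-level electron-nucleon coupling, already separated from $d_e$ by ThO and HfF$^+$, largely removes this obstacle. In the type-II and flipped models it has no blind spot for neutral mass ratios up to 13. In the type-II and lepton-specific models it limits the CP-odd $\tau$ coupling to about one quarter of the direct LHC limit once the new neutral scalars are above 300 GeV, under the coupling conditions of Table~\ref{tab:main}. The results do not depend on the charged Higgs mass, on $\nu$, or on CP-odd hadronic matrix elements.

The method has clear limits. It adds little in the type-I model, and its present reach in the flipped model is modest. It does not exclude large CP-odd couplings when a second scalar lies close to 125 GeV, or when the lepton-specific model contains a light scalar. We have not repeated the scans of Refs.~\cite{Biek,Boto}, and so do not say how many of their points lie in these windows. Eq.~(\ref{master}) allows any such point to be tested directly, and the windows it leaves are definite mass ranges for collider searches.

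\appendix

\section{Two algebraic steps}
\label{app:alg}

\subsection{Proof of Eq.~(\ref{wiel})}

This is an inequality of Kantorovich--Wielandt type. The matrix $(M-m_-^2)(m_+^2-M)$ is positive semidefinite. Its $XX$ entry gives
\begin{equation}
M_{XY}^2\leq(m_-^2+m_+^2)M_{XX}-m_-^2m_+^2-M_{XX}^2 .
\end{equation}
Dividing by $M_{XX}^2$ and maximizing the right side over $1/M_{XX}$,
\begin{equation}
\frac{M_{XY}^2}{M_{XX}^2}\leq\frac{(m_-^2+m_+^2)^2}{4m_-^2m_+^2}-1=\omega^2 .
\end{equation}

\subsection{Every real root is realized}

Let $0<z^2<1$ and $\Delta_2\Delta_3\neq0$. Let $L$ be a real root of Eq.~(\ref{quad}), which is then nonzero. Define a symmetric matrix $K$ by $K_{XA}=0$, $K_{YA}=-L$ and
\begin{equation}
K_{XX}=\frac{\Delta_2\Delta_3\,yz}{L},\quad K_{XY}=-\frac{\Delta_2\Delta_3\,xz}{L},\quad K_{AA}=\frac{yL}{z},\quad K_{YY}=\Delta_2+\Delta_3-K_{XX}-K_{AA}.
\end{equation}
The first and third rows of $Ku=0$ hold identically, and the second is Eq.~(\ref{quad}).

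The other two eigenvalues of $K$ sum to $\Delta_2+\Delta_3$. Applying Eq.~(\ref{off}) to $K$, and using $(x,y)\neq(0,0)$, shows that their product is $\Delta_2\Delta_3$. Hence $K+m_1^2$ has the required spectrum. For any $\nu$, its five independent entries determine $\lambda_1$, $\lambda_2$, $\lambda_{345}$ and $\lambda_5$ through Eq.~(\ref{MM}). Perturbativity and vacuum stability are separate constraints.

\section{Numerical examples}
\label{app:num}

\subsection{The benchmark of Ref.~\cite{IRZ}}

For $\alpha=\beta-\pi/2$ we have $x=\cos2\beta\cos\alpha_b$ and $y=\sin2\beta\cos\alpha_b$. With $\sigma=(1-\epsilon\cos2\beta)/\sin2\beta$, this gives $c_N=\cos\alpha_b$ and
\begin{equation}
\frac{\rho}{c_N}=\frac{1-\epsilon\cos2\beta}{\sin^22\beta+\cos^22\beta\sin^2\alpha_b}.
\end{equation}
For the benchmark masses, Eq.~(\ref{real}) implies $\cos^22\beta\sin^2\alpha_b\leq0.017\sin^22\beta$. Therefore
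\begin{equation}
\frac{\rho}{c_N}\geq b\equiv\frac{1-0.15|\cos2\beta|}{1.017\sin^22\beta}.
\end{equation}
At $\tan\beta=1$ one may take $b=1$ exactly. At $\tan\beta=2,\,5,\,10,\,15,\,20$ one has $b\approx1.40,\,5.73,\,21.4,\,47.5,\,84.1$.

For $\rho/c_N\geq1$, the smaller product in Eq.~(\ref{main}) is $D_2B_3$. With $D_2=0.902$ and $r_3=0.0773$,
\begin{equation}
|\sin\alpha_b\cos\alpha_b|\leq\frac{\eta\cot\beta}{0.902\,[1+0.0773\,(b-1)]},
\end{equation}
which yields Eq.~(\ref{bench}).

\subsection{The wrong-sign region of Ref.~\cite{Boto}}

Take $c_b=c_\tau=-0.75$, $|\tilde c_\tau|=0.4$, $m_2=50$ GeV and $500\ {\rm GeV}\leq m_3\leq1$ TeV. The $h_1VV$ coupling $c_\beta^2c_b+s_\beta^2c_t$ reaches $0.9$ only for $\tan\beta\gtrsim4$, so we take $\tan\beta\geq4$.

Normalization of $u$ then gives $1\leq c_t\leq1.009$, and hence ${\rm Re}(\kappa_t+\kappa_\tau)^{-1}\geq1$. By Eq.~(\ref{yz}),
\begin{equation}
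\rho=\left(\frac{w_1}{c_\beta^2}+\frac{w_2}{s_\beta^2}\right){\rm Re}\frac{1}{\kappa_t+\kappa_\tau}\geq17w_1+w_2,\qquad c_N\geq w_2-0.75\,w_1 .
\end{equation}
Since $\rho>c_N$, $B_j$ increases with $r_j$. Using $r_3\geq0.0156$ and $0.425\leq w_1\leq0.575$, we find
\begin{equation}
B_3\geq w_2-0.48\,w_1>0.148,\qquad B_2>40 .
\end{equation}
With $|D_2|=5.26$ and $D_3>0.9$, it follows that $|T|\geq0.4\times5.26\times0.148>0.3$.

\end{document}
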